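\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheoremstyle{scplain}{8pt}{8pt}{\itshape}{\parindent}{\scshape}{.}{0.5em}{}
\newtheoremstyle{scremark}{8pt}{8pt}{}{\parindent}{\scshape}{.}{0.5em}{}
\theoremstyle{scplain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{scremark}
\newtheorem*{remark}{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\psum}{\mathop{{\sum}'}\limits}
\newcommand{\ssum}{\mathop{{\sum}^{*}}\limits}

\begin{document}

\begin{center}
{\bfseries Kloosterman sums with primes and a congruence with inverse residues:\\ a short proof of the asymptotic formula}
\end{center}
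\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small
\textbf{Abstract.} We give a short self-contained proof of the formula of Changa and Korolev for the number of solutions of
\[
g(p_1)+\ldots+g(p_k)\equiv m\pmod q,\qquad g(x)\equiv a\overline{x}+bx\pmod q,\quad (ab,q)=1,
\]
in primes $p_j\le N$, and of their lower bounds for the singular series when $(q,6)=1$. The proof extends the unconditional formula from $k\ge7$ to $k\ge5$ and to all $N$ with $q^{3/4+\vep}\le N\le q$. It also shows that one case with $k=3$ and $5\mid q$ must be removed from the lower bounds, since the singular series vanishes there.
\par}

\section{Introduction.}

Write $e_r(z)=e^{2\pi iz/r}$, and let $\overline{x}$ be the residue inverse to $x$. The complete Kloosterman sum
\[
S(u,v;r)=\sum_{\substack{1\le x\le r\\ (x,r)=1}}e_r(u\overline{x}+vx)
\]
satisfies, for all integers $r\ge1$, $u$, $v$, the Weil--Estermann inequality \cite{Est}
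\begin{equation}\label{weil}
|S(u,v;r)|\le\tau(r)\,(u,v,r)^{1/2}r^{1/2}.
\end{equation}
The corresponding sums over primes were estimated for prime moduli by E.~Fouvry and P.~Michel \cite{FM}, J.~Bourgain \cite{Bou}, M.Z.~Garaev \cite{Gar} and R.C.~Baker \cite{Bak}. Arbitrary moduli were treated by E.~Fouvry and I.E.~Shparlinski \cite{FS} for $v=0$, and by M.A.~Korolev \cite{K} for $(uv,r)=1$ (see also \cite{KC}).

Estimates of this kind apply to the congruence
\begin{equation}\label{cong}
g(x_1)+\ldots+g(x_k)\equiv m\pmod q,\qquad g(x)\equiv a\overline{x}+bx\pmod q,
\end{equation}
where $k\ge3$ and $(ab,q)=1$. Let $I_k(N)$ be the number of its solutions in primes $x_j\le N$ not dividing $q$, and let $V_k(q)$ be the number of its solutions in reduced residues modulo $q$. The singular series of the problem is
\[
\varkappa_k(q)=\varkappa_k(m;q)=\frac{qV_k(q)}{\varphi^k(q)}
\]
(see \cite[\S4]{CK}). It is non-negative and, by the Chinese remainder theorem, multiplicative in $q$. M.E.~Changa and M.A.~Korolev \cite[Theorem 3.1]{CK} proved that
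\begin{equation}\label{main}
I_k(N)=\frac{\pi^k(N)}{q}\bigl(\varkappa_k(q)+O(\Delta)\bigr)
\end{equation}
for $0<\vep<0.01$ and $q^{c_k+\vep}\le N\le q$, where
\[
c_k=\max\biggl(\frac{2(k+33)}{3k+64},\ \frac{3k+50}{4(k+12)}\biggr).
\]
Their error term is $\Delta=(\ln\ln N)^{2^k-1}(\ln N)^{-1/2-29(k-7)/2}$ for $k\ge7$, and $\Delta=q^{-\vep}$ for $k\ge3$ under the Generalized Riemann hypothesis (GRH). They also gave lower bounds for $\varkappa_k(q)$ when $(q,6)=1$ \cite[Theorem 7.1]{CK}, which make \eqref{main} an asymptotic formula. The problem is pursued in \cite{K2,K21}. Our comparisons are with the preprints \cite{CK,K}; we have not collated them with these later papers.

Theorem \ref{th:main} below contains \eqref{main}, in a wider range. Theorem \ref{th:sing} gives the lower bounds in all cases but one, and shows that in this case they are false. We use no result of \cite{CK} or \cite{K}.

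As in \cite{CK}, small and large divisors of $q$ serve as major and minor arcs. Three things shorten the argument. First, one bilinear estimate covers all divisors of $q$. It replaces the main theorem of \cite{K} and both estimates of long sums in \cite[\S2]{CK}, and it needs no sieve. Second, we take mean values over all fractions $c/q$ at once and over integers up to $N$. These are sharp enough to make a crude pointwise estimate sufficient. Third, we bound the singular series by counting the solutions modulo $p$ that lift to every power of $p$, and we observe that its minimum over $m$ cannot decrease as $k$ grows. This replaces the Sali\'e evaluations, the Ramanujan sums and the numerical tables of \cite[\S\S5--7]{CK}.

The individual tools are known. Combining Vaughan's identity with \eqref{weil} and with a count of sums of reciprocals is the method of \cite{Gar,FS,K}. That count (Lemma \ref{l:energy}) is due to D.R.~Heath-Brown \cite{HB}; see also \cite{CG}. The second case of Lemma \ref{l:bil} is a form of \cite[Lemma 4]{K}; here the monotonicity of $l(l+h)$ takes the place of the system of congruences studied there. The second moment in Lemma \ref{l:mean} adapts \cite[Lemma 2]{K} to a short interval, and the estimate modulo $p$ in Lemma \ref{l:large} is that of \cite[Lemma 6.2]{CK}. Majorizing a mean value over primes by one over integers, and treating local factors by the Cauchy--Davenport theorem and Hensel's lemma, are standard devices in Waring's problem \cite{Hua,V}. Recent preprints announce a zero-free half-plane for Dirichlet $L$-functions \cite{OAI} and GRH itself \cite{Liu}; nothing below depends on them.

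\medskip

\textsc{Notations.} We put $\LL=\ln q$. A prime on a sum restricts the variable to integers coprime to $q$, and $\sum^*_f$ runs over the reduced residues modulo $r$. The letter $\eta$ denotes an arbitrarily small positive number, which may change from one occurrence to the next. Implied constants may depend on $k,\vep,A,\eta$, but not on $a,b,m$. We freely use the bounds $\tau(n)\ll n^\eta$ and $n/\varphi(n)\ll n^{\eta}$.

\section{A uniform estimate of Kloosterman sums with primes.}

In this section and the next, $q$ is large, $r$ is a divisor of $q$, and $q^{3/4}\le N\le q$. We put
\begin{equation}\label{delta}
\delta=\bigl(q^{3/4}N^{-1}\bigr)^{1/10},\qquad\text{so that}\qquad N^{-1/40}\le\delta\le1.
\end{equation}
Our aim is to estimate
\[
w(f/r)=\frac1{\pi(N)}\psum_{p\le N}e_r(fg(p)).
\]
We begin with two lemmas on the incomplete sums
\[
K_r(u,v;Y)=\psum_{n\le Y}e_r(u\overline{n}+vn).
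\]
Let $\theta_0=1$ and $\theta_j=1/\min(j,r-j)$ for $0<j<r$. Then $\sum_j\theta_j\ll\LL$, and for $0<j<r$ we have $\bigl|\sum_{n\le Y}e_r(-jn)\bigr|\le r\theta_j$.

\begin{lemma}\label{l:inc}
For all integers $u,v$ and all $Y>0$,
\[
K_r(u,v;Y)\ll\tau(r)(u,r)^{1/2}\LL\,\bigl(Yr^{-1/2}+\tau(q)r^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
If the condition $(n,q)=1$ is relaxed to $(n,r)=1$, then by orthogonality and \eqref{weil} the sum becomes
\[
\frac1r\sum_{j=0}^{r-1}S(u,v+j;r)\sum_{n\le Y}e_r(-jn)\ll\tau(r)(u,r)^{1/2}\bigl(Yr^{-1/2}+r^{1/2}\LL\bigr).
\]
We restore the condition by M\"obius inversion over the divisors $d$ of $q$ that are coprime to $r$. This replaces $u,v,Y$ by $u\overline{d},vd,Y/d$, and $\sum_{d\mid q}1/d\ll\LL$.
\end{proof}

\begin{lemma}\label{l:energy}
If $r^{1/3}\le M\le r$, then for every integer $v$,
\[
\sum_{u=1}^{r}\max_{Y\le M}|K_r(u,v;Y)|^4\ll q^\eta r^{1/2}M^{7/2}.
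\]
\end{lemma}

\begin{proof}
Since $Y\le M\le r$, orthogonality gives $|K_r(u,v;Y)|\le\sum_j\theta_j|K_r(u,v+j;M)|$. By H\"older's inequality and orthogonality in $u$, the sum in question is therefore $\ll\LL^4r\sum_{\lambda=1}^rR^2(\lambda)$, where $R(\lambda)$ counts the pairs $x,y\le M$ coprime to $q$ with
\[
\overline{x}+\overline{y}\equiv\lambda\pmod r.
\]
Put $Z=(r/M)^{1/2}$, so that $1\le Z\le M$. It suffices to show that $\sum R^2(\lambda)\ll q^\eta M^3/Z$.

Either of $x,y$ determines the other, so $R(\lambda)\le M$. Also $(\lambda,r)=(x+y,r)$, and at most $2\tau(r)M^2/Z$ pairs have $(x+y,r)\ge Z$. Hence the $\lambda$ with $(\lambda,r)\ge Z$ contribute at most $2\tau(r)M^3/Z$.

Let $(\lambda,r)<Z$. By Dirichlet's approximation theorem, $d\lambda\equiv c\pmod r$ for some integers with $1\le d\le r/Z$ and $|c|\le Z$. Here $c\ne0$, because $d<r/(\lambda,r)$. Each pair counted by $R(\lambda)$ satisfies $d(x+y)-cxy=tr$ for an integer $t$ with $|t|\le3M/Z$, and hence
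\[
(cx-d)(cy-d)=d^2-ctr.
\]
The left side is at most $4r^2$ in absolute value, and it vanishes for at most two pairs. Each $t$ for which the right side is non-zero gives $O(q^\eta)$ pairs, by the divisor bound. Thus $R(\lambda)\ll q^\eta M/Z$. Since $\sum R(\lambda)\le M^2$, the lemma follows.
\end{proof}

Now fix $f$ coprime to $r$. Put $\psi(n)=e_r(fg(n))$ if $(n,q)=1$, and $\psi(n)=0$ otherwise.

\begin{lemma}\label{l:bil}
Let $X\le N$, $\delta^{-2}\le L\le\sqrt N$ and $|\alpha_l|,|\beta_n|\le1$. Then
\[
B=\sum_{L<l\le2L}\ \sum_{n\le X/l}\alpha_l\beta_n\psi(ln)\ll N\bigl(\LL r^{-1/5}+q^\eta\delta\bigr).
\]
\end{lemma}

\begin{proof}
Put $M=N/L$, so that $M\ge\sqrt N\ge L$. Apply Cauchy's inequality to the sum over $n\le M$ and expand the square. The diagonal terms contribute $O(1/L)$ to $|B/N|^2$, so
\[
|B/N|^2\ll\delta^2+D,\qquad D=\frac1{L^2M}\sum_{h,l}\Bigl|K_r\Bigl(u_{h,l},\,fbh;\,\frac X{l+h}\Bigr)\Bigr|.
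\]
Here $L<l<l+h\le2L$, both $l$ and $l+h$ are coprime to $q$, and
\[
u_{h,l}\equiv fa\bigl(\overline{l+h}-\overline{l}\,\bigr)\equiv-fah\,\overline{l(l+h)}\pmod r.
\]
Note that $(u_{h,l},r)=(h,r)$ and $\sum_{h\le L}(h,r)\le\tau(r)L$.

\textsc{The case} $r^{1/2}\le\delta^2M$. Lemma \ref{l:inc} gives
\[
D\ll\tau^2(r)\LL\bigl(r^{-1/2}+\tau(q)\delta^2\bigr)\ll\LL r^{-2/5}+q^\eta\delta^2,
\]
as required.

\textsc{The case} $r^{1/2}>\delta^2M$. Lemma \ref{l:energy} applies, since $M\ge q^{3/8}\ge r^{1/3}$ and, by \eqref{delta}, $r>\delta^4M^2\ge M$. For fixed $h$, the residue $u_{h,l}$ determines $l(l+h)$ modulo $r/(h,r)$. The integer $l(l+h)$ increases strictly with $l$ and is at most $4L^2$. So each residue occurs as $u_{h,l}$ for $O\bigl((h,r)(1+L^2/r)\bigr)$ values of $l$. By H\"older's inequality and Lemma \ref{l:energy},
\[
D^4\ll\frac{q^\eta}{L^2M^4}\sum_{h\le L}(h,r)\Bigl(1+\frac{L^2}r\Bigr)r^{1/2}M^{7/2}
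\ll q^\eta\biggl(\frac{(rM)^{1/2}}N+\frac L{(rM)^{1/2}}\biggr).
\]
The hypothesis of this case and \eqref{delta} give
\[
\frac{(rM)^{1/2}}N\le\frac{r^{3/4}}{\delta N}\le\delta^9,\qquad
\frac L{(rM)^{1/2}}\le\frac L{\delta^2M^{3/2}}\le\frac1{\delta^2N^{1/4}}\le\delta^8.
\]
Hence $D\ll q^\eta\delta^2$.
\end{proof}

\begin{theorem}\label{th:point}
If $q^{3/4}\le N\le q$, $r\mid q$ and $(f,r)=1$, then
\[
w(f/r)\ll\LL^4r^{-1/5}+q^\eta\delta.
\]
\end{theorem}

\begin{proof}
Higher prime powers contribute $O(\sqrt N)=O(N\delta)$ to the sum below. So by partial summation and Chebyshev's bound $\pi(N)\gg N/\LL$, it suffices to prove that
\begin{equation}\label{T}
\sum_{n\le X}\Lambda(n)\psi(n)\ll N\bigl(\LL^3r^{-1/5}+q^\eta\delta\bigr)\qquad\text{for all }X\le N.
\end{equation}
Put $U=\delta^{-2}$. Let the subscripts $1$ and $2$ denote restriction of a function to $n\le U$ and to $n>U$. Vaughan's identity, written with Dirichlet convolutions, is
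\[
\Lambda=\Lambda_1+\mu_1*\ln-(\mu_1*\Lambda_1)*1+\mu_2*(\Lambda_2*1).
\]
The functions $\mu_1*\Lambda_1$ and $\Lambda_2*1$ are bounded by $\ln n$, and the former is supported on $n\le U^2$. By partial summation and Lemma \ref{l:inc}, the first three terms contribute to \eqref{T}
\[
\ll U+\LL\psum_{d\le U^2}\max_{Y\le N/d}\bigl|K_r(fa\overline{d},fbd;Y)\bigr|
\ll N\LL^3r^{-1/5}+q^\eta U^2q^{1/2}.
\]
This is acceptable, as $U^2q^{1/2}\le\delta^{-4}q^{3/4}=N\delta^6$.

The last term gives a bilinear sum over $ln\le X$ with $l,n>U$. Separate the parts $l\le\sqrt N$ and $l>\sqrt N$, absorbing these conditions into the coefficients. Split the first part dyadically in $l$, and the second, in which $n<\sqrt N$, dyadically in $n$. After division of the coefficients by $\LL$, we have $O(\LL)$ sums of the form treated in Lemma \ref{l:bil}. This proves \eqref{T}.
\end{proof}

\section{The number of solutions of the congruence.}

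Besides Theorem \ref{th:point} we need two mean values.

\begin{lemma}\label{l:mean}
If $q^{3/4}\le N\le q$, then
\[
\sum_{c=1}^q|w(c/q)|^2\ll\frac{q^{1+\eta}}N,\qquad
\sum_{c=1}^q|w(c/q)|^4\ll\LL^{24}+\frac{q^{3+\eta}}{N^4}.
\]
\end{lemma}

\begin{proof}
By orthogonality, $q^{-1}\sum_c|\pi(N)w(c/q)|^{2j}$ counts the solutions in primes of
\[
g(x_1)+\ldots+g(x_j)\equiv g(y_1)+\ldots+g(y_j)\pmod q.
\]
This count can only grow if the variables run over all integers up to $N$ coprime to $q$.

For $j=2$, we write $c/q=f/r$ in lowest terms and obtain from Lemma \ref{l:inc}
\[
\pi^4(N)\sum_{c=1}^q|w(c/q)|^4\le\sum_{r\mid q}\ssum_f|K_r(af,bf;N)|^4
\ll\LL^4\sum_{r\mid q}\tau^4(r)\Bigl(\frac{N^4}r+\tau^4(q)r^3\Bigr).
\]
Since $\sum_{r\le q}\tau^4(r)/r\ll\LL^{16}$, the second estimate follows.

For $j=1$ we use the identity
\begin{equation}\label{factor}
xy\bigl(g(x)-g(y)\bigr)\equiv(x-y)(bxy-a)\pmod q.
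\end{equation}
If $g(x)\equiv g(y)$, there is a factorization $q=d_1d_2$ with $y\equiv x\pmod{d_1}$ and $bxy\equiv a\pmod{d_2}$. Fix it and put $t=(d_1,d_2)$, so that $t\le\sqrt q\le N$. Then $bx^2\equiv a\pmod t$. As $(ab,t)=1$, this congruence has at most $2\tau(t)$ roots, which leaves $O(\tau(q)N/t)$ values of $x$. Given $x$, the number $y\le q$ lies in one class modulo $q/t$ and so takes at most $t$ values. There are thus $O(\tau^2(q)N)$ solutions in all, which gives the first estimate.
\end{proof}

\begin{theorem}\label{th:main}
Fix $0<\vep<0.01$, $A>0$ and $k\ge3$, and put
\[
\gamma_k=\frac34+\frac5{2(k+8)}.
\]
Let $q$ be sufficiently large and $(ab,q)=1$. Then, uniformly in $a,b,m$,
\[
I_k(N)=\frac{\pi^k(N)}q\bigl(\varkappa_k(q)+O(\Delta)\bigr),
\]
where

{\upshape a)} $\Delta=(\ln N)^{-A}$, if $k\ge5$ and $q^{3/4+\vep}\le N\le q$;

{\upshape b)} $\Delta=q^{-\vep}$, if GRH holds and $q^{\gamma_k+\vep}\le N\le q$.
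\end{theorem}

\begin{remark}
For every $k\ge3$ we have $c_k\ge\frac34+\frac7{2(k+12)}>\gamma_k>\frac34$. So both parts of \cite[Theorem 3.1]{CK} are included.
\end{remark}

\begin{proof}
For $r\mid q$ and $(f,r)=1$, put
\[
s(f/r)=\frac1{\varphi(q)}\psum_{x\le q}e_r(fg(x))=\frac{S(af,bf;r)}{\varphi(r)}.
\]
By orthogonality,
\begin{equation}\label{fourier}
\frac{qI_k(N)}{\pi^k(N)}=\sum_{c=1}^qe_q(-cm)w^k(c/q),\qquad
\varkappa_k(q)=\sum_{c=1}^qe_q(-cm)s^k(c/q).
\end{equation}
Write $c/q=f/r$ in lowest terms, and let $F\ge1$ be a parameter. The two expressions in \eqref{fourier} differ by at most $R_1+R_2+R_3$, where
\[
R_1=\sum_{\substack{r\mid q\\ r\le F}}\ssum_f|w^k-s^k|,\qquad
R_2=\sum_{\substack{r\mid q\\ r>F}}\ssum_f|s|^k,\qquad
R_3=\sum_{\substack{r\mid q\\ r>F}}\ssum_f|w|^k,
\]
and $w,s$ are evaluated at $f/r$. Note that $|w|,|s|\le1$.

Suppose that $E\ge N^{-1/2}$ and that
\begin{equation}\label{pnt}
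\frac{\pi(N;r,h)}{\pi(N)}=\frac1{\varphi(r)}+O(E)\qquad\text{for }r\le F,\ (h,r)=1.
\end{equation}
Sorting the primes into classes modulo $r$, and discarding the $O(\LL)$ primes that divide $q$, we get $w-s\ll rE$ for $r\le F$. Also $|w^k-s^k|\le k|w-s|$. Together with \eqref{weil} this gives
\begin{equation}\label{R12}
R_1\ll F^3E,\qquad R_2\ll\sum_{r\mid q,\ r>F}r^{1-k/2+\eta}.
\end{equation}

\textsc{The unconditional case.} Take $F=\LL^{5(A+28)}$. By the Siegel--Walfisz theorem \cite[Ch.~22]{Dav}, \eqref{pnt} holds with $E=\exp(-c_0\sqrt{\LL})$ for some $c_0=c_0(A)>0$. As $k\ge5$, \eqref{R12} gives $R_1\ll\LL^{-A}$ and $R_2\ll F^{-1/3}\ll\LL^{-A}$. Since $\delta\le q^{-\vep/10}$, Theorem \ref{th:point} and the fourth moment in Lemma \ref{l:mean} give
\[
R_3\le\max_{r>F}|w|\sum_{c=1}^q|w(c/q)|^4\ll\bigl(\LL^4F^{-1/5}+q^{\eta-\vep/10}\bigr)\LL^{24}\ll\LL^{-A}.
\]

\textsc{The conditional case.} Take $F=N^{1/8}$. Under GRH, \eqref{pnt} holds with $E=N^{-1/2}\LL^2$ \cite[Ch.~20]{Dav}. As $k\ge3$, \eqref{R12} gives
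\[
R_1+R_2\ll q^\eta N^{-1/16}\le q^{\eta-3/64}\ll q^{-\vep}.
\]
For $r>F$ we have $r^{-1/5}\le\delta$ by \eqref{delta}, so $w\ll q^\eta\delta$ by Theorem \ref{th:point}. The second moment in Lemma \ref{l:mean} now gives
\[
R_3\ll q^\eta\delta^{k-2}\,\frac qN=q^\eta\Bigl(\frac{q^{\gamma_k}}N\Bigr)^{(k+8)/10}\le q^{\eta-11\vep/10}\ll q^{-\vep}.\qedhere
\]
\end{proof}

\section{Lower bounds for the singular series when $(q,6)=1$.}

Call the case
\begin{equation}\label{exc}
k=3,\qquad 5\mid q,\qquad 5\mid m,\qquad ab\equiv\pm2\pmod5
\end{equation}
\emph{exceptional}.

\begin{theorem}\label{th:sing}
Let $q>1$ be coprime to $6$, and let $(ab,q)=1$. In the exceptional case $\varkappa_3(q)=0$, and \eqref{cong} has no solutions. In all other cases
\[
\varkappa_k(q)\ge
\begin{cases}
C_1\exp\bigl(-C_2\sqrt{\ln q}\,/\ln\ln q\bigr),&k=3,\\[2pt]
C_3(\ln\ln q)^{-4},&k=4,\\[2pt]
10^{-5},&k\ge5,
\end{cases}
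\]
with absolute positive constants $C_1,C_2,C_3$.
\end{theorem}

\begin{corollary}
If $(q,6)=1$ and the case is not exceptional, then $I_k(N)\sim\varkappa_k(q)\pi^k(N)/q$ as $q\to\infty$, under the hypotheses of either part of Theorem {\upshape\ref{th:main}}.
\end{corollary}

\begin{remark}
These are the bounds of \cite[Theorem 7.1]{CK}, with the exponent $-4$ in place of $-6$. (The constant $10^5$ printed there is a misprint for $10^{-5}$; see \cite[Lemma 7.3]{CK}.) That theorem does not exclude \eqref{exc}, because for $k=3$ the proof of \cite[Lemma 7.2]{CK} treats only quadratic residues $ab$. But $g(x)=2\overline{x}+x$ takes only the values $\pm2$ modulo $5$, and no three of them sum to zero.
\end{remark}

We make two observations before the proof. First, summing over the last variable in \eqref{cong} gives
\[
\varkappa_{k+1}(m;q)=\frac1{\varphi(q)}\psum_{x\le q}\varkappa_k(m-g(x);q).
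\]
Consequently
\begin{equation}\label{mono}
\min_m\varkappa_{k+1}(m;q)\ge\min_m\varkappa_k(m;q).
\end{equation}

Second, let $p\ge5$ be a prime not dividing $ab$. Call $x$ \emph{critical} if $bx^2\equiv a\pmod p$, that is, if $g'(x)\equiv0\pmod p$. There are two critical residues if $ab$ is a square modulo $p$, and none otherwise. By \eqref{factor}, the fibres of $g$ modulo $p$ are the sets $\{x,\,a\overline{bx}\}$, and such a set has two elements unless $x$ is critical. Let $V_k^*$ count the solutions of \eqref{cong} modulo $p$ in which some $x_j$ is not critical. In such a solution the other $k-1$ variables may be lifted arbitrarily modulo $p^n$, and $x_j$ then lifts by Hensel's lemma. Thus $V_k(p^n)\ge p^{(n-1)(k-1)}V_k^*$, that is,
\begin{equation}\label{hensel}
\varkappa_k(p^n)\ge\frac{pV_k^*}{(p-1)^k}\qquad\text{for all }n\ge1.
\end{equation}

\begin{lemma}\label{l:small}
Let $p\ge5$, $n\ge1$ and $k\ge3$. Then $\varkappa_k(p^n)\ge2p/(p-1)^3$, unless \eqref{exc} holds with $q=p^n$. In that case $V_3(5)=0$.
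\end{lemma}

\begin{proof}
Let $G$ be the set of values of $g$ modulo $p$, and $G'$ the set of its values at non-critical points. If $ab$ is a square modulo $p$, then $|G|=(p+1)/2$ and $|G'|=(p-3)/2$. Otherwise $|G|=|G'|=(p-1)/2$.

The Cauchy--Davenport theorem (see \cite[Ch.~2]{V}) states that non-empty sets of residues modulo $p$ satisfy $|P+Q|\ge\min(p,|P|+|Q|-1)$. Hence
\[
|G'+G+G|\ge\min\bigl(p,\ |G'|+2|G|-2\bigr).
\]
The last entry is $(3p-5)/2$ in the first case and $(3p-7)/2$ in the second. It is at least $p$ unless $p=5$ and $ab$ is a non-square. Apart from this case, $V_3^*\ge2$ for every $m$, and the claim follows from \eqref{hensel} and \eqref{mono}.

In the remaining case $|G|=2$ and $g$ is odd, so $G=G'=\{c,-c\}$ with $c\not\equiv0\pmod5$. The sums of three elements of $G$ are $\pm c,\pm3c$, which are exactly the non-zero residues. So $V_3(5)=0$ if $5\mid m$, and $V_3^*\ge8$ otherwise. The sums of four elements are $0,\pm2c,\pm4c$, which are all the residues. So $V_4^*\ge16$ for every $m$. Again \eqref{hensel} and \eqref{mono} give the claim.
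\end{proof}

\begin{lemma}\label{l:large}
Let $p\ge5$, $n\ge1$ and $k\ge3$. Then $\varkappa_k(p^n)\ge1-h_k(p)$, where
\[
h_k(p)=\frac{p+1}{p-1}\biggl(\frac{2\sqrt p}{p-1}\biggr)^{k-2}+\frac{2^kp}{(p-1)^k}.
\]
\end{lemma}

\begin{proof}
We have $V_k^*\ge V_k(p)-2^k$. So \eqref{hensel} and the second formula in \eqref{fourier}, taken with $q=p$, give
\[
\varkappa_k(p^n)\ge1-\sum_{f=1}^{p-1}|s(f/p)|^k-\frac{2^kp}{(p-1)^k}.
\]
By \eqref{weil}, $|s(f/p)|\le2\sqrt p/(p-1)$. The fibres of $g$ have at most two elements, so Parseval's identity gives
\[
\sum_{f=1}^{p-1}|s(f/p)|^2\le\frac{2p}{p-1}-1=\frac{p+1}{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{th:sing}]
The exceptional case is settled by Lemma \ref{l:small}. In the other cases we multiply the local bounds.

We have $h_3(p)\ll p^{-1/2}$ and $h_4(p)=4/p+O(p^{-2})$. Use Lemma \ref{l:large} when $h_k(p)\le1/2$, and Lemma \ref{l:small} for the finitely many other primes. This gives, with absolute constants,
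\[
\varkappa_3(q)\gg\exp\Bigl(-C\sum_{p\mid q}p^{-1/2}\Bigr),\qquad
\varkappa_4(q)\gg\exp\Bigl(-4\sum_{p\mid q}p^{-1}\Bigr).
\]
At most $\ln q/\ln\ln q$ prime divisors of $q$ exceed $\ln q$. By the estimates of Chebyshev and Mertens, the first sum is therefore $O(\sqrt{\ln q}/\ln\ln q)$ and the second is at most $\ln\ln\ln q+O(1)$. This proves the bounds for $k=3,4$.

By \eqref{mono}, it remains to consider $k=5$. The function
\[
p^{3/2}h_5(p)=\frac{8p^3(p+1)}{(p-1)^4}+\frac{32p^{5/2}}{(p-1)^5}
\]
is decreasing, and at $p=11$ it is less than $12.78+0.13<13$. So $h_5(p)<13p^{-3/2}<1/2$ for $p\ge11$. Further, $1-x\ge e^{-3x/2}$ for $0\le x\le1/2$, and comparison with the sum over odd integers gives
\[
\sum_{p\ge11}p^{-3/2}\le\frac12\int_9^\infty t^{-3/2}\,dt=\frac13.
\]
Using Lemma \ref{l:small} for $p=5,7$ and Lemma \ref{l:large} for $p\ge11$, we conclude that
\[
\varkappa_5(q)\ge\frac5{32}\cdot\frac7{108}\cdot e^{-13/2}>10^{-5}.\qedhere
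\]
\end{proof}

\end{document}
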